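# The exact strength of metrization and quasi-metrization for spaces of filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaneko and Yokoyama proved that "every UF space is quasi-Polish" is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$. We show that the equivalence already holds for Hausdorff spaces, with no completeness required of the quasi-metric. For regular spaces the strength drops to exactly $\mathsf{ATR}_0$, which is also the strength of Urysohn's metrization theorem for UF spaces. The same construction shows that Urysohn's theorem for MF spaces is equivalent to $\Pi^1_2\text{-}\mathsf{CA}_0$ over $\mathsf{RCA}_0$. This removes both completeness and the base theory $\Pi^1_1\text{-}\mathsf{CA}_0$ from the Mummert–Simpson theorem. We also answer Kaneko and Yokoyama's question on countably presented frames.

## 1. Introduction

For a countable poset $P$, let $\mathrm{UF}(P)$ and $\mathrm{MF}(P)$ be the spaces of unbounded and of maximal filters. Classically, the UF spaces are exactly de Brecht's quasi-Polish spaces [dB, KY].

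### Previous results

The main theorem of Kaneko and Yokoyama [KY, Theorem 1.2] says that each of the following is equivalent to $\Pi^1_1\text{-}\mathsf{CA}_0$ over $\mathsf{RCA}_0$:

- every UF space is quasi-Polish;
- every $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ is quasi-Polish;
- every $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ is a UF space.

Their reversal for the first statement uses spaces that need not be $T_1$.

For regular spaces, the best results known to me are the following. Mummert [Mu] placed the metrization and complete metrization theorems for UF spaces between $\mathsf{ACA}_0$ and $\Pi^1_1\text{-}\mathsf{CA}_0$. He placed the metrization theorem for MF spaces between $\mathsf{ACA}_0$ and $\Pi^1_2\text{-}\mathsf{CA}_0$. Mummert and Simpson [MS] proved that "every regular MF space is Polish" is equivalent to $\Pi^1_2\text{-}\mathsf{CA}_0$ *over* $\Pi^1_1\text{-}\mathsf{CA}_0$. Under other codings metrization is provable in $\mathsf{ACA}_0$: see Genovesi [Ge] for countable spaces and Gonzalez [Go] for hybrid MF spaces.

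### New results

Consider five properties of a space, defined precisely in §2:

- **(P)** it is Polish;
- **(qP)** it is quasi-Polish;
- **(qM)** it is quasi-metrizable, with no completeness required;
- **(CM)** it carries a continuous metric, which need not induce the topology;
- **(N)** it is normal.

Ordinary metrizability lies between (P) and (CM).

**Theorem A.** *The following are equivalent over $\mathsf{RCA}_0$.*

1. *$\Pi^1_1\text{-}\mathsf{CA}_0$.*
2. *Every Hausdorff UF space is quasi-Polish.*
3. *Every totally separated UF space is quasi-metrizable.*

**Theorem B.** *Let $\Phi$ be any one of the five properties. The following are equivalent over $\mathsf{RCA}_0$.*

1. *$\mathsf{ATR}_0$.*
2. *Every regular UF space has property $\Phi$.*
3. *Every zero-dimensional UF space has property $\Phi$.*
4. *Every regular $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ embeds in the Hilbert cube with $G_\delta$ range.*

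**Theorem C.** *Let $\Phi$ be any one of the five properties. The following are equivalent over $\mathsf{RCA}_0$.*

1. *$\Pi^1_2\text{-}\mathsf{CA}_0$.*
2. *Every regular MF space has property $\Phi$.*
3. *Every zero-dimensional MF space has property $\Phi$.*

Theorem A strengthens the main theorem of [KY]. Theorem B shows that "Hausdorff" cannot be replaced by "regular" in Theorem A. Theorems B and C close all the gaps listed above. The implications (1)⇒(2) in Theorems A and C are due to [KY] and [MS] respectively. The three reversals and the upper bound $\mathsf{ATR}_0$ are new.

Kaneko and Yokoyama also define an infinitary deduction relation $\vdash$ for countably presented frames. They prove in $\mathsf{ACA}_0$ that it coincides with inclusion in the space of points of the presentation, and ask whether $\mathsf{ACA}_0$ is needed [KY, end of §3.3].

**Theorem D.** *$\mathsf{RCA}_0$ proves that if $\mathsf{ACA}_0$ fails, then $a\vdash b$ for all expressions $a,b$ of every presentation. Hence the coincidence of $\vdash$ with inclusion in the space of points is equivalent to $\mathsf{ACA}_0$.*

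The reversals in Theorems A–C all use one construction, in which small spaces are attached to the nodes of $\mathbb N^{<\mathbb N}$. From a metric we obtain a well-founded tree containing a prescribed $\Sigma^1_1$ or $\Sigma^1_2$ class of nodes.

Two ingredients are borrowed. De Brecht, Kihara and Selivanov [BKS] used trees and double-origin spaces to compute index sets of separation axioms. The poset in Lemma 5 and the use of Kondô's theorem are adapted from [MS].

## 2. Conventions

We use the codings of [KY]. Formulas may contain set parameters, and the spaces in Theorems A–C are nonempty.

**Spaces and maps.** A space has a countable basis. An open set is coded by an enumeration of basic open sets, which we say are *listed* in it. A continuous map is coded by giving, uniformly, open codes for the preimages of basic open sets.

An *embedding* $h:X\to Y$ is a continuous map together with a uniform assignment of an open set $O(U)\subseteq Y$ to each basic open $U\subseteq X$, such that $h^{-1}O(U)=U$. The assignment extends to all open $U$ by taking unions. A homeomorphism is a surjective embedding.

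Closure is defined pointwise. A space is:

- *regular* if, whenever $x\in U$ with $U$ basic, there is a basic $V\ni x$ with $\overline V\subseteq U$;
- *zero-dimensional* if moreover $V$ can be chosen closed;
- *totally separated* if distinct points are separated by a clopen set, which implies Hausdorff;
- *normal* if disjoint complements of coded open sets are contained in disjoint coded open sets.

**Filters.** A filter is given by a descending sequence that generates it. It is *unbounded* if it contains all of its lower bounds, and *maximal* if no filter properly contains it. The basic open sets are $N_p=\{F:p\in F\}$. In $\mathsf{ACA}_0$, filters and points of $\mathcal P(\mathbb N)$ may be treated as sets.

Provably in $\mathsf{RCA}_0$, $\mathrm{UF}(P)$ is homeomorphic to a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ [KY, Theorem 1.1]. It also has a dense sequence. Given $p\in P$, put $p_0=p$, and put $p_{i+1}=i$ if $i\in P$ and $i\le_P p_i$, and $p_{i+1}=p_i$ otherwise. Any lower bound $r$ of this sequence equals $p_{r+1}$, so the sequence generates a point of $N_p$.

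**Quasi-metrics.** Let $d$ be a pseudo-quasi-metric on a countable set $A$, so $d\ge0$, $d(a,a)=0$, and the triangle inequality holds. Put $\hat d(a,b)=\max(d(a,b),d(b,a))$. The space $\hat A$ is the $\hat d$-completion of $A$, with basis
$$B(a,r)=\{z:d(a,z)<r\}\qquad(a\in A,\ r\in\mathbb Q_{>0}).$$
It is *Smyth-complete* if every effective left-Cauchy sequence in $A$ converges with respect to $\hat d$. A space is:

- *quasi-Polish* if it is homeomorphic to a Smyth-complete $\hat A$;
- *Polish* if it is homeomorphic to some $\hat A$ with $d$ symmetric;
- *quasi-metrizable* if it has an embedding into some $\hat A$ whose range contains $A$.

Property (P) implies the other four. For normality, see [Si, §II.7].

**Standard facts.** We use the following results from [Si].

- **(F1)** Over $\mathsf{RCA}_0$, $\mathsf{ACA}_0$ is equivalent to the existence of the range of every injection (III.1.3). $\Pi^1_1\text{-}\mathsf{CA}_0$ is equivalent to the existence of $\{n:T_n\text{ has a path}\}$ for every sequence of trees (VI.1.1).
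- **(F2)** $\mathsf{ATR}_0$ is equivalent to the latter statement for trees with at most one path. It proves that $\{n:\exists Z\,\theta(n,Z)\}$ exists when $\theta$ is arithmetical with at most one witness for each $n$ (V.5.2). It also proves comparability of well-orders (V.6.8) and $\Sigma^1_1$ choice (V.8.3).
- **(F3)** In $\mathsf{ACA}_0$, every $\Pi^1_1$ formula $\psi(n,Z)$, with $Z\in2^{\mathbb N}$, is equivalent to "$T_n^Z$ has no path". Here $(T_n)$ is a sequence of trees on $2\times\mathbb N$, and $T^Z=\{t:(Z{\restriction}|t|,t)\in T\}$. Every $\Pi^1_1$ formula $\psi(n)$ is equivalent to "$\Lambda_n$ is a well-order" for a sequence of linear orders $\Lambda_n$. No $\Sigma^1_1$ formula defines the class of well-orders (§V.1).
- **(F4)** Kondô's theorem holds in $\Pi^1_1\text{-}\mathsf{CA}_0$. Thus every $\Sigma^1_2$ formula in $n$ is equivalent to $\exists Z\,\psi(n,Z)$, where $\psi$ is $\Pi^1_1$ with at most one witness for each $n$ (§VI.2).

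## 3. The fan construction

We work in $\mathsf{RCA}_0$ unless stated otherwise.

Call a filter $F$ *decisive* if every $p\notin F$ is incompatible with some member of $F$. A decisive filter is both unbounded and maximal, and it belongs to $\overline{N_p}$ only if it belongs to $N_p$. In a partial order, the principal filter of a minimal element is decisive. Any other principal filter is neither unbounded nor maximal.

### 3.1 Fans

A *block* is a possibly empty partial order with two disjoint downward closed subsets. Suppose we are given a sequence of blocks $(P_\sigma,G^0_\sigma,G^1_\sigma)$ indexed by $\sigma\in\mathbb N^{<\mathbb N}$.

Let $P$ be the disjoint union of the orders $P_\sigma$, together with new elements $u^0_\sigma,u^1_\sigma$. For $i<2$ and $\tau\supseteq\sigma$, declare
$$u^i_\tau\le u^i_\sigma,\qquad p\le u^i_\sigma\ \text{ for all }p\in G^i_\tau .$$
This is a partial order because each $G^i_\tau$ is downward closed.

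The *UF fan* is $X=\mathrm{UF}(P)$, and for it we put $X_\sigma=\mathrm{UF}(P_\sigma)$. The *MF fan* is $X=\mathrm{MF}(P)$, with $X_\sigma=\mathrm{MF}(P_\sigma)$. Everything in §§3.1–3.2 applies to both. Write $U^i_\sigma$ for $N_{u^i_\sigma}$.

A point of $X_\sigma$ has *colour* $i$ if it meets $G^i_\sigma$. No point has both colours. Define the class
$$\mathrm{Bad}=\{\sigma: X_\sigma\text{ has an uncoloured point}\},$$
which need not exist as a set. Call it *thin* if every $y\in\mathbb N^{\mathbb N}$ has an initial segment with no extension in $\mathrm{Bad}$. Extensions need not be proper.

**Lemma 1.**

(a) *The points of $X$ are the points of the spaces $X_\sigma$ and the* origins *$y^i=\{u^i_\sigma:\sigma\subset y\}$, for $y\in\mathbb N^{\mathbb N}$ and $i<2$. Each $X_\sigma$ is clopen in $X$, and*
$$U^i_\sigma=\{y^i:y\supset\sigma\}\cup\bigcup_{\tau\supseteq\sigma}\{x\in X_\tau: x\text{ has colour }i\}.$$

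(b) *If every $X_\sigma$ is zero-dimensional and $\mathrm{Bad}$ is thin, then $X$ is zero-dimensional.*

(c) *If every $X_\sigma$ is zero-dimensional and every $G^1_\sigma$ is empty, then $X$ is totally separated.*

*Proof.* (a) Each $P_\sigma$ is downward closed in $P$. So a filter $F$ meeting $P_\sigma$ is generated by $F\cap P_\sigma$ and has the same lower bounds. The filters extending $F$ correspond to the filters of $P_\sigma$ extending $F\cap P_\sigma$. Thus $F\in X$ if and only if $F\cap P_\sigma\in X_\sigma$, and we identify the two.

A filter meeting no block is either an origin or the principal filter of a non-minimal element $u^i_\sigma$. Origins are decisive: an element outside $y^i$ that lies in $P_\tau\cup\{u^0_\tau,u^1_\tau\}$ is incompatible with $u^i_{y\restriction(|\tau|+1)}$. This also shows that no origin lies in $\overline{X_\tau}$. The sets $X_\tau$ are open and pairwise disjoint, so they are clopen. The formula for $U^i_\sigma$ follows from the definition of the order.

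(b) By (a), only origins need attention. Given $y^i$, let $\sigma\subset y$ be any initial segment with no extension in $\mathrm{Bad}$. We show that $U^i_\sigma$ is closed, by giving each point outside it a disjoint neighbourhood.

For an origin $z^i$ with $z\not\supset\sigma$, use $U^i_{z\restriction|\sigma|}$. For a point of $X_\tau$ with $\tau\not\supseteq\sigma$, use $X_\tau$. Every remaining point is an origin $z^{1-i}$ or has colour $1-i$, so use $U^{1-i}_\emptyset$.

(c) The same neighbourhoods show that $U^1_\sigma$ and $U^0_\sigma\cup\bigcup_{\tau\supseteq\sigma}X_\tau$ are clopen, since now $U^1_\emptyset$ meets no $X_\tau$. These sets separate the origins. All other pairs of points are separated by a clopen subset of some $X_\sigma$. ∎

### 3.2 What a metrization yields

Call the fan *balanced* if each uncoloured point of each $X_\sigma$ lies in the closure of the colour-$i$ points of $X_\sigma$, for both $i=0$ and $i=1$.

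**Lemma 2.** *Suppose that $X$ has (qM), or that $X$ is balanced and has (CM) or (N). Then there is a $\Sigma^0_1$ class $C\subseteq\mathbb N^{<\mathbb N}$ such that:*

1. *$C$ is closed under extension;*
2. *every $y\in\mathbb N^{\mathbb N}$ has an initial segment in $C$;*
3. *$C\cap\mathrm{Bad}$ is $\Sigma^0_1$.*

*Proof.* Note that the only basic neighbourhoods of $y^i$ are the sets $U^i_\rho$ with $\rho\subset y$.

*Case (qM).* Let $h:X\to\hat A$ be an embedding whose range contains $A$. Call $(a,s)\in A\times\mathbb Q_{>0}$ an *$i$-certificate for $\sigma$* if

- $B(a,r)$ is listed in $O(U^i_\emptyset)$ for some $r>s$, and
- $U^i_\rho$ is listed in $h^{-1}B(a,s)$ for some $\rho\subseteq\sigma$.

Let $C$ consist of those $\sigma$ that have both a $0$-certificate and a $1$-certificate. Then $C$ is $\Sigma^0_1$ and satisfies (1).

The point $h(y^i)$ lies in a ball $B(a,r)$ listed in $O(U^i_\emptyset)$, hence in $B(a,s)$ for some rational $s<r$. So $(a,s)$ is an $i$-certificate for all long enough initial segments of $y$. This gives (2).

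Let $(a,s)$ be an $i$-certificate for $\sigma$, and let $x\in X_\sigma$. If $x$ has colour $i$, then $x\in U^i_\rho$, so $d(a,h(x))<s$. Otherwise $x\notin U^i_\emptyset$, so $d(a,h(x))\ge r>s$.

Consequently, given certificates $(a_0,s_0)$ and $(a_1,s_1)$ for $\sigma$, a point $x\in X$ is an uncoloured point of $X_\sigma$ exactly when $z=h(x)$ satisfies
$$z\in O(X_\sigma),\qquad d(a_0,z)>s_0,\qquad d(a_1,z)>s_1. \tag{$*$}$$
Since $|d(a,z)-d(a,z')|\le\hat d(z,z')$, condition $(*)$ defines a $\hat d$-open set. If some $h(x)$ satisfies it, then so does some element of $A$. Conversely, every element of $A$ has the form $h(x)$.

Hence $\sigma\in C\cap\mathrm{Bad}$ if and only if there are certificates $(a_0,s_0),(a_1,s_1)$ for $\sigma$ and some $z\in A$ satisfying $(*)$. This is $\Sigma^0_1$.

*Case (CM).* Let $d$ be a continuous metric. Put $\sigma\in C$ if there are a rational $q>0$ and $\rho_0,\rho_1\subseteq\sigma$ such that $U^0_{\rho_0}\times U^1_{\rho_1}$ is listed in the open set $\{d>q\}$. Then (1) is clear, and (2) holds because $d(y^0,y^1)>0$.

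Suppose $\sigma\in C$ and $x\in X_\sigma$ is uncoloured. The open set $\{d<q\}$ contains $(x,x)$. By balance it contains a pair $(x_0,x_1)$ with $x_i\in X_\sigma$ of colour $i$. This pair lies in $U^0_{\rho_0}\times U^1_{\rho_1}$, a contradiction. So $C\cap\mathrm{Bad}=\emptyset$.

*Case (N).* The set $\{y^0:y\in\mathbb N^{\mathbb N}\}$ is the complement of $U^1_\emptyset\cup\bigcup_\sigma X_\sigma$. It is disjoint from the closed set $X\setminus U^0_\emptyset$. Take disjoint open sets $V$ and $V'$ containing these two closed sets, respectively.

Put $\sigma\in C$ if $U^0_\rho$ is listed in $V$ for some $\rho\subseteq\sigma$. Then (1) and (2) hold. For $\sigma\in C$, an uncoloured point of $X_\sigma$ would lie in $V'$ and, by balance, in $\overline V$. So again $C\cap\mathrm{Bad}=\emptyset$. ∎

In particular, Lemma 2 applies to a balanced fan with any of the five properties.

**Corollary 3** ($\mathsf{ACA}_0$). *If Lemma 2 applies and $\mathrm{Bad}$ is thin, then $\mathrm{Bad}$ is contained in a tree $W$ with no path.*

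*Proof.* Let $W$ be the set of $\sigma$ that are not in $C$ or have an extension in $C\cap\mathrm{Bad}$. It exists by (3), is a tree by (1), and contains $\mathrm{Bad}$. Every $y$ has an initial segment that lies in $C$ and has no extension in $\mathrm{Bad}$. That segment is not in $W$. ∎

### 3.3 Two kinds of blocks

For a tree $T\subseteq\mathbb N^{<\mathbb N}$, the block $\mathsf P(T)$ has elements $v_\tau,w^0_\tau,w^1_\tau$ for $\tau\in T$. The order is given by
$$v_{\tau'},\,w^0_{\tau'},\,w^1_{\tau'}\le v_\tau\qquad(\tau'\supseteq\tau).$$
Put $G^i=\{w^i_\tau:\tau\in T\}$.

**Lemma 4.** *The spaces $\mathrm{UF}(\mathsf P(T))$ and $\mathrm{MF}(\mathsf P(T))$ coincide and are zero-dimensional. Their uncoloured points correspond to the paths of $T$, and each lies in the closure of both colours.*

*Proof.* The minimal elements are the $w^i_\tau$. The non-principal filters are the sets $\{v_\tau:\tau\subset f\}$ for paths $f$, and these are decisive. So the two spaces have the same points and all points are decisive. Hence every basic open set is closed. Finally, $N_{v_\tau}$ contains the points $w^0_\tau$ and $w^1_\tau$. ∎

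For a tree $S$ on $2\times\mathbb N$, the block $\mathsf Q(S)$ is obtained from $\mathsf P(2^{<\mathbb N})$ by adding the pairs $(s,t)\in S$. The pairs are ordered by reverse extension, and $(s',t')\le v_s$ whenever $s'\supseteq s$. All pairs are added to $G^0$.

**Lemma 5** ($\mathsf{ACA}_0$). *Suppose there is at most one $Z$ such that $S^Z$ has no path. Then $\mathrm{MF}(\mathsf Q(S))$ is zero-dimensional. It has an uncoloured point if and only if such a $Z$ exists, and that point lies in the closure of both colours.*

*Proof.* The principal maximal filters are those of minimal elements, and they are decisive and coloured. A non-principal filter containing a pair is generated by a path $(Z,f)$ of $S$. It is decisive and has colour $0$. The remaining non-principal filters are
$$F_Z=\{v_s:s\subset Z\}\qquad(Z\in2^{\mathbb N}).$$

A filter containing $F_Z$ contains no $w^i_s$, and no $v_s$ with $s\not\subset Z$. So a filter properly containing $F_Z$ contains a pair. Taking common lower bounds with the $v_{Z\restriction n}$, it contains arbitrarily long pairs, and these form a path $(Z,f)$ of $S$. Conversely, such a path generates a filter properly containing $F_Z$.

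Thus $F_Z$ is maximal exactly when $S^Z$ has no path. In that case it is uncoloured, and it is the limit of the points $w^i_{Z\restriction n}$ for each $i$.

If there is no such $Z$, all points are decisive and all basic sets are closed. Otherwise let $Z_0$ be the unique one. Then $\overline{N_p}\setminus N_p\subseteq\{F_{Z_0}\}$ for all $p$. So $N_p$ is closed whenever $p$ belongs to $F_{Z_0}$ or is incompatible with one of its members.

This covers every $v_s$, every minimal element, and every pair $(s,t)$ with $s\not\subset Z_0$. These elements give a neighbourhood base at every point, because every path $(Z,f)$ of $S$ has $Z\ne Z_0$. ∎

## 4. The reversals

Unspecified blocks are empty. Note that a $\Pi^0_1$ statement $\forall k\,\theta(k)$ holds exactly when the tree $\{0^l:\forall k<l\ \theta(k)\}$ has a path.

### Theorem A, (3)⇒(1)

Let $(T_e)$ be a sequence of trees. For $\sigma\neq\emptyset$ take $P_\sigma=\mathsf P(T_{\sigma(0)})$, recoloured so that all $w^i_\tau$ lie in $G^0_\sigma$ and $G^1_\sigma=\emptyset$. By Lemmas 4 and 1(c), the UF fan is totally separated, so it has (qM). Here
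$$\mathrm{Bad}=\{\sigma\ne\emptyset:T_{\sigma(0)}\text{ has a path}\}.$$

Take $C$ from Lemma 2. For every $e$ there is some $\sigma\in C$ with $\sigma(0)=e$. Hence
$$T_e\text{ has a path}\iff\exists\sigma\in C\cap\mathrm{Bad}\ \ (\sigma(0)=e).$$
The right side is $\Sigma^0_1$.

In particular, every $\Pi^0_1$ predicate is $\Delta^0_1$ in some parameter, and so defines a set. This gives $\mathsf{ACA}_0$. Then $\{e:T_e\text{ has a path}\}$ exists for every sequence of trees, and (F1) gives $\Pi^1_1\text{-}\mathsf{CA}_0$. ∎

### Arithmetical comprehension

Write $\sigma_{e,m}=\langle e\rangle^\frown0^m$. If $\mathrm{Bad}$ consists of at most one $\sigma_{e,m}$ for each $e$, then it is thin.

**Lemma 6.** *Each of B(3) and C(3) implies $\mathsf{ACA}_0$.*

*Proof.* Let $f:\mathbb N\to\mathbb N$ be injective. Let $m_e$ be the least $m$ such that $f(k)\ge e$ for all $k\ge m$. Such an $m$ exists by bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding, and a least one exists by the $\Pi^0_1$ least number principle. The relation $m=m_e$ is $\Pi^0_1$, being equivalent to
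$$\forall k\ge m\ (f(k)\ge e)\ \wedge\ (m=0\vee f(m-1)<e).$$

At $\sigma_{e,m}$ place the block $\mathsf P(T)$, where $T$ has a path exactly when $m=m_e$. Then $\mathrm{Bad}=\{\sigma_{e,m_e}:e\in\mathbb N\}$. By Lemmas 4 and 1, the UF and MF fans coincide and are balanced and zero-dimensional. So Lemma 2 supplies $C$. There are two cases.

Suppose $\sigma_{e,m_e}\in C$ for arbitrarily large $e$. Given $n$, search the $\Sigma^0_1$ class $C\cap\mathrm{Bad}$ for some $\sigma_{e,m}$ with $e>n$, and put $c(n)=m$.

Otherwise, fix $e_0$ such that $\sigma_{e,m_e}\notin C$ for all $e\ge e_0$. Given $n$, let $e=\max(e_0,n+1)$, search for $m$ with $\sigma_{e,m}\in C$, and put $c(n)=m$. Since $C$ is closed under extension, $m>m_e$.

In either case the function $c$ exists by $\Delta^0_1$ comprehension, and $c(n)\ge m_e$ for some $e>n$. So $n\in\operatorname{rng}f$ if and only if $\exists k<c(n)\,(f(k)=n)$. Hence $\operatorname{rng}f$ exists. ∎

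### Theorem B, (3)⇒(1)

By Lemma 6 we may use $\mathsf{ACA}_0$. Let $(T_n)$ be trees with at most one path each. For $e$ coding a pair $(n,k)$, place at $\sigma_{e,m}$ the block
$$\mathsf P\big(\{\tau\in T_n:|\tau|\le k\ \vee\ \tau(k)=m\}\big).$$
Then $\sigma_{e,m}\in\mathrm{Bad}$ if and only if $T_n$ has a path $f$ with $f(k)=m$. So $\mathrm{Bad}$ is thin, and the UF fan is balanced and zero-dimensional.

Take $W$ from Corollary 3. For $e=(n,k)$, let $b(n,k)$ be the least $m$ with $\sigma_{e,m}\notin W$. Any path $f$ of $T_n$ satisfies $f(k)<b(n,k)$ for all $k$. By König's lemma, $T_n$ has a path if and only if
$$\{\tau\in T_n:\forall k<|\tau|\ \ \tau(k)<b(n,k)\}$$
is infinite. This condition is arithmetical, so (F2) gives $\mathsf{ATR}_0$. ∎

### Theorem C, (3)⇒(1)

Again we may use $\mathsf{ACA}_0$.

**Claim.** *If $\psi(n,Z)$ is $\Pi^1_1$ and has at most one witness $Z$ for each $n$, then $\{n:\exists Z\,\psi(n,Z)\}$ exists.*

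Take trees $T_n$ for $\psi$ as in (F3). Define the $\Pi^1_1$ formula
$$\chi(\langle n\rangle^\frown\rho,\,Z)\iff\psi(n,Z)\wedge\rho\in T_n^Z .$$
By (F3) again, there are trees $S_\sigma$ for $\sigma\ne\emptyset$ such that $\chi(\sigma,Z)$ holds exactly when $S_\sigma^Z$ has no path. Form the MF fan with blocks $\mathsf Q(S_\sigma)$. By Lemma 5 it is balanced, each $X_\sigma$ is zero-dimensional, and
$$\mathrm{Bad}=\{\langle n\rangle^\frown\rho:\exists Z\,(\psi(n,Z)\wedge\rho\in T_n^Z)\}.$$

This class is thin. Indeed, let $y=\langle n\rangle^\frown f$. If $\psi(n,\cdot)$ has no witness, then $\langle n\rangle$ has no extension in $\mathrm{Bad}$. If $Z$ is its unique witness, then $f{\restriction}k\notin T^Z_n$ for some $k$, and $\langle n\rangle^\frown f{\restriction}k$ has no extension in $\mathrm{Bad}$.

So the fan is zero-dimensional and has property $\Phi$. Corollary 3 gives a tree $W\supseteq\mathrm{Bad}$ with no path. Now
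$$\exists Z\,\psi(n,Z)\iff\exists Z\in2^{\mathbb N}\ \forall\rho\ \big(\rho\in T_n^Z\to\langle n\rangle^\frown\rho\in W\big).$$
The forward implication holds because $\mathrm{Bad}\subseteq W$. The backward implication holds because a path of $T_n^Z$ would give a path of $W$.

The right side says that a $\Pi^0_1$ subset of $2^{\mathbb N}$ is nonempty. By weak König's lemma, this means that a binary tree, given uniformly in $n$, is infinite. That is arithmetical, and the Claim follows.

Applying the Claim to formulas $\psi(n)\wedge\forall k\,(Z(k)=0)$ gives $\Pi^1_1\text{-}\mathsf{CA}_0$. So (F4) is available, and a second application gives $\Sigma^1_2$ comprehension. ∎

## 5. The upper bounds

Let $D_k$ be the $k$-th finite subset of $\mathbb N$. Splitting open sets into basic ones, we can write any $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ as
$$X=\{x\subseteq\mathbb N:\forall i\ (D_{c_i}\subseteq x\to\exists k\in I_i\ D_k\subseteq x)\}. \tag{$\dagger$}$$
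Its basic open sets are $B_k=\{x\in X:D_k\subseteq x\}$. We regard an open code as a set of indices $k$.

### 5.1 Regular spaces in $\mathsf{ATR}_0$

The relation $\overline{B_j}\subseteq B_k$ need not define a set in $\mathsf{ATR}_0$. The next lemma lets us collect enough of its instances. Its proof uses the standard pseudo-well-order method [Si, Chapter V].

**Lemma 7** ($\mathsf{ATR}_0$). *Let $\alpha(x)$ and $\beta(x,n)$ be arithmetical, with $x$ a set variable, and let $\psi(n)$ be $\Pi^1_1$. Suppose*
$$\forall x\,\big(\alpha(x)\to\exists n\,(\beta(x,n)\wedge\psi(n))\big).$$
*Then there is a set $R$, all of whose elements satisfy $\psi$, such that $\forall x\,(\alpha(x)\to\exists n\in R\ \beta(x,n))$.*

*Proof.* Take linear orders $\Lambda_n$ for $\psi$ as in (F3). For a well-order $\Gamma$, let $R_\Gamma$ consist of those $n$ such that $\Lambda_n$ is isomorphic to an initial segment of $\Gamma$. Such an isomorphism is unique, so $R_\Gamma$ exists by (F2). Its elements satisfy $\psi$.

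Suppose no $R_\Gamma$ is as required. Let $\varphi(\Gamma)$ say:

> $\Gamma$ is a linear order, and there is $x$ with $\alpha(x)$ such that, for every $n$ with $\beta(x,n)$, either $\Lambda_n$ has an infinite descending sequence or $\Gamma$ embeds in $\Lambda_n$.

By $\Sigma^1_1$ choice, $\varphi$ is equivalent to a $\Sigma^1_1$ formula.

If $\Gamma$ is a well-order, any $x$ for which $R_\Gamma$ fails witnesses $\varphi(\Gamma)$, by comparability of well-orders. Conversely, let $x$ witness $\varphi(\Gamma)$. By hypothesis there is $n$ with $\beta(x,n)$ such that $\Lambda_n$ is a well-order. Then $\Gamma$ embeds in $\Lambda_n$, so $\Gamma$ is a well-order. Thus $\varphi$ defines the well-orders, contradicting (F3). ∎

The next proof combines Lemma 7 with the classical arguments of Tychonoff, Urysohn and Alexandrov. For effective forms of those arguments, see [Sc, Mu].

**Proposition 8** ($\mathsf{ATR}_0$). *A regular space $X$ of the form $(\dagger)$ embeds in $[0,1]^{\mathbb N}$ with $G_\delta$ range. If $X$ has a dense sequence, it is Polish.*

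*Proof.* **Step 1: witnesses to regularity.** The statement $B_l\cap B_j=\emptyset$ is $\Pi^1_1$. The statement $\overline{B_j}\subseteq B_k$ reads
$$\forall y\in X\setminus B_k\ \exists l\ (y\in B_l\wedge B_l\cap B_j=\emptyset),$$
so it is $\Pi^1_1$ by $\Sigma^1_1$ choice.

Apply Lemma 7 to the pairs $(x,k)$ with $x\in B_k$, taking as witnesses the pairs $(j,k)$ with $x\in B_j$ and $\overline{B_j}\subseteq B_k$. We obtain a set $R$ such that $\overline{B_j}\subseteq B_k$ for all $(j,k)\in R$, and
$$B_k=\bigcup\{B_j:(j,k)\in R\}.$$

Apply Lemma 7 again to the triples $(y,j,k)$ with $(j,k)\in R$ and $y\in X\setminus B_k$. The witnesses are now the pairs $(l,j)$ with $y\in B_l$ and $B_l\cap B_j=\emptyset$. Call the resulting set $R'$, and put $B_j^*=\bigcup\{B_l:(l,j)\in R'\}$. Then
$$B_j\cap B_j^*=\emptyset,\qquad B_k\cup B_j^*=X\quad\text{for }(j,k)\in R.$$

**Step 2: a uniform separation operation.** For an open code $U$, let $J(U)=\{j:\exists k\in U\ (j,k)\in R\}$. Define
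$$U\triangleright V=\bigcup_{j\in J(U)}\Big(B_j\cap\bigcap_{i\in J(V),\ i\le j}B_i^*\Big).$$
This is an arithmetical operation on codes.

A point outside $V$ lies in $B_i^*$ for every $i\in J(V)$, so $U\setminus V\subseteq U\triangleright V$. Also $(U\triangleright V)\cap(V\triangleright U)=\emptyset$. Indeed, a point in term $j$ of the first union and term $j'$ of the second would lie in $B_i\cap B_i^*$ for $i=\min(j,j')$.

**Step 3: Urysohn functions.** Fix $(j,k)\in R$. We define open sets $L_r,H_r$ for dyadic $r\in[0,1]$. Start with
$$L_0=\emptyset,\quad H_0=B_k,\quad L_1=B_j^*,\quad H_1=\emptyset.$$
If $r<s$ are consecutive dyadic rationals of one level, with midpoint $t$, put
$$L_t=L_s\triangleright H_r,\qquad H_t=H_r\triangleright L_s.$$
This is an arithmetical recursion of length $\omega$, carried out simultaneously for all $(j,k)\in R$.

Fix $x\in X$. Step 2 and arithmetical induction on the level show that $x\notin L_r\cap H_r$ for all $r$, and that $x\in L_s\cup H_r$ for consecutive $r<s$. For such $r,s$ it follows that $x\in L_r$ implies $x\in L_s$, and that $x\in H_s$ implies $x\in H_r$. By induction within a level, for all dyadic $r<s$,
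$$L_r\subseteq L_s,\qquad H_s\subseteq H_r,\qquad L_s\cup H_r=X.$$

Put $f_{j,k}(x)=\sup(\{0\}\cup\{r:x\in H_r\})$. For rational $q\in[0,1]$, the properties just proved give
$$\{f_{j,k}>q\}=\bigcup_{r>q}H_r,\qquad\{f_{j,k}<q\}=\bigcup_{s<q}L_s.$$
So the $f_{j,k}$ have codes as continuous functions, uniformly. The function $f_{j,k}$ vanishes outside $B_k$, and it equals $1$ on $B_j$ because $B_j\cap L_1=\emptyset$.

**Step 4: the embedding.** Choose $k_n$ with $D_{k_n}=\{n\}$, and let
$$f_n=\sum_{j:\,(j,k_n)\in R}2^{-j-1}f_{j,k_n}.$$
Then $f_n(x)>0$ exactly when $n\in x$. The maps
$$F=(f_n)_n:X\to[0,1]^{\mathbb N},\qquad\pi:[0,1]^{\mathbb N}\to\mathcal P(\mathbb N),\quad\pi(t)=\{n:t_n>0\}$$
are continuous, and $\pi\circ F$ is the identity. So $F$ is an embedding.

Let $E_{n,m,q}$ be the open subset of $\mathcal P(\mathbb N)$ given by the code of $\{x\in X:|f_n(x)-q|<2^{-m}\}$. Then $t\in F[X]$ if and only if $\pi(t)\in X$ and
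$$\forall n,m\ \exists q\in\mathbb Q\ \big(|t_n-q|<2^{-m}\wedge\pi(t)\in E_{n,m,q}\big).$$
The displayed condition is $G_\delta$.

By $(\dagger)$, $\pi^{-1}X$ is a countable intersection of sets, each the union of a closed set and an open set. Let $\delta$ be the usual metric on the cube. Closed subsets of the cube are uniformly $G_\delta$, since the complement of $\bigcup_iB(z_i,r_i)$ is $\bigcap_{i,m}\{t:\delta(z_i,t)>r_i-2^{-m}\}$. Hence $F[X]=\bigcap_mO_m$ for a sequence of coded open sets $O_m$.

**Step 5: a complete metric.** Writing $O_m=\bigcup_iB(z_i,r_i)$, put
$$g_m(t)=\sum_i2^{-i-1}\min\big(1,\max(0,r_i-\delta(z_i,t))\big),$$
so that $O_m=\{g_m>0\}$. Define a continuous metric on $X$ by
$$d(x,y)=\delta(Fx,Fy)+\sum_m2^{-m}\min\Big(1,\Big|\frac1{g_m(Fx)}-\frac1{g_m(Fy)}\Big|\Big).$$

Let $(x_l)$ be $d$-Cauchy. Then $Fx_l$ converges to some $t$, and each sequence $(1/g_m(Fx_l))_l$ is bounded. So $g_m(t)>0$ for all $m$, and $t=Fx$ for some $x\in X$. By continuity of the $g_m$, we have $d(x_l,x)\to0$.

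Let $A$ be a dense sequence in $X$. It is $d$-dense because $d$ is continuous. We therefore have a surjective isometry $h:X\to\hat A$.

The codes of the functions $d(a,\cdot)$, for $a\in A$, give a code for $h$. The map $F\circ h^{-1}$ is $1$-Lipschitz, so it has a code: list $B(a,r)$ in the preimage of $B(z,r')$ when $\delta(z,Fa)+r<r'$. Then $h^{-1}=\pi\circ(F\circ h^{-1})$ has a code too. So $h$ is a homeomorphism. ∎

### 5.2 Arbitrary spaces in $\Pi^1_1\text{-}\mathsf{CA}_0$

The upper bound in Theorem A is due to [KY]. We include a short proof.

**Proposition 9** ($\Pi^1_1\text{-}\mathsf{CA}_0$). *Every nonempty space $X$ of the form $(\dagger)$ is quasi-Polish.*

*Proof.* Let $r_i(x)$ be the least $k\in I_i$ with $D_k\subseteq x$, or $\infty$ if there is none. Write $x\preceq_ny$ if $x\cap n\subseteq y$ and $r_i(y)\le r_i(x)$ for all $i<n$. These are decreasing preorders, so
$$d(x,y)=\inf\{2^{-n}:x\preceq_ny\}$$
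is a quasi-metric. We have $\hat d(x,y)\le2^{-n}$ exactly when $x$ and $y$ have the same *$n$-type* $(x\cap n,r_0(x),\dots,r_{n-1}(x))$.

Let $(x_l)$ be left-Cauchy in $X$. For each $i$, the truth value of $i\in x_l$ is eventually nondecreasing, and $r_i(x_l)$ is eventually nonincreasing. So both are eventually constant. Let $x$ be the pointwise limit.

The set $D_k$ is contained in $x$ if and only if it is contained in $x_l$ for all large $l$, equivalently for infinitely many $l$. Hence $r_i(x)$ is the eventual value of $r_i(x_l)$. If $D_{c_i}\subseteq x$, this value is finite. So $x\in X$ and $\hat d(x_l,x)\to0$.

By $\Sigma^1_1$ comprehension and choice, there is a sequence $A$ in $X$ realizing every type that is realized in $X$. Thus $X$ is isometric to $\hat A$, and $\hat A$ is Smyth-complete.

The balls $\{y:a\preceq_ny\}$ are, uniformly, finite intersections of finite unions of sets $B_k$. Conversely, if $D_k\subseteq n$, then $B_k$ is the union of the balls $\{y:a\preceq_ny\}$ with $a\in A\cap B_k$. So the isometry has codes in both directions. ∎

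### 5.3 Conclusion of the proofs of Theorems A–C

In each theorem, (2)⇒(3) is immediate and (3)⇒(1) was proved in §4.

For Theorem A, (1)⇒(2) follows from Proposition 9.

For Theorem B, recall that a UF space is homeomorphic to a $\mathbf\Pi^0_2$ subspace of $\mathcal P(\mathbb N)$ and has a dense sequence. So Proposition 8 gives (1)⇒(2) and (1)⇒(4). Pulling back the metric of the cube shows that (4) implies (2) with $\Phi=\text{(CM)}$.

For Theorem C, (1)⇒(2) is the theorem of [MS] that $\Pi^1_2\text{-}\mathsf{CA}_0$ proves every regular countably based MF space homeomorphic to a complete separable metric space. The coding of the homeomorphism $h$ does not matter here. The relations $h[N_p]\subseteq B(a,r)$ and $h^{-1}B(a,r)\subseteq N_p$ are $\Pi^1_2$, so codes in our sense exist. ∎

## 6. Countably presented frames

We recall the calculus of [KY, §3.3]. An *expression* is a sequence $a=\langle p_i\rangle$ of finite sets of generators, called its *terms*. It is read as $\bigvee_i\bigwedge p_i$, and a single term is identified with the constant expression. We write $a\le b$ if every term of $a$ includes some term of $b$.

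The relation $a\vdash b$ holds if $(a,b)$ labels the root of a derivation tree with no infinite path. We need only three of the rules.

- *Axiom:* a leaf may be labelled $(a,b)$ if $a\le b$.
- *Cut:* $(a,b)$ follows from $(a,c)$ and $(c,b)$.
- *Left join:* $(\langle p_i\rangle,b)$ follows from all the $(p_i,b)$.

*Proof of Theorem D.* Work in $\mathsf{RCA}_0$, and suppose the range of $f:\mathbb N\to\mathbb N$ does not exist. Let $a$ and $b=\langle q_j\rangle$ be expressions. Apply left join to $(a,b)$. It remains to construct, uniformly in a term $p$, a derivation of $(p,b)$.

Put $b_\emptyset=b$. For a nonempty finite $E\subseteq\mathbb N$, define $b_E$ as follows. Its term number $2j$ is $q_j$. Its term number $2k+1$ is $p$ if $f(k)\in E$, and $q_0$ otherwise.

Certain nodes will have a *state* $(n,E)$ with $E\subseteq\{0,\dots,n-1\}$. Such a node is labelled $(p,b_E)$. We start in state $(0,\emptyset)$ and treat a node in state $(n,E)$ as follows.

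If $f(k)\in E$ for some $k<n$, then $p$ is a term of $b_E$, and we make the node an axiom leaf. Otherwise we apply cut with $c=b_{E\cup\{n\}}$.

- The first premise $(p,c)$ receives state $(n+1,E\cup\{n\})$.
- To the second premise $(c,b_E)$ we apply left join. A child with index $2k+1$, where $f(k)=n$, has label $(p,b_E)$ and receives state $(n+1,E)$. For every other child, the relevant term of $c$ is a term of $b_E$, so we make that child an axiom leaf.

The labelled tree exists by primitive recursion and obeys the rules.

Suppose it has an infinite path. The path passes through states $(n,E_n)$ for all $n$, with $E_n$ increasing. If $n\notin E_{n+1}$, then $n\in\operatorname{rng}f$ by construction. If $n\in E_{n+1}$ and $f(k)=n$, then the node in state $(m,E_m)$ is a leaf for any $m>\max(n,k)$, which is impossible. Hence
$$\operatorname{rng}f=\{n:n\notin E_{n+1}\}$$
exists by $\Delta^0_1$ comprehension, a contradiction. So $a\vdash b$.

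In particular, if $\mathsf{ACA}_0$ fails, then $\top\vdash g$ in the presentation with one generator $g$ and no relations. But the point $\emptyset$ lies in $\top$ and not in $g$. So soundness for this single presentation already implies $\mathsf{ACA}_0$. The converse, that $\mathsf{ACA}_0$ proves $\vdash$ to coincide with inclusion in the space of points, is the last proposition of [KY, §3.3]. ∎

The theorem also settles the weaker reading of the question, in which the frame need only be isomorphic to the frame of open sets of *some* $\mathbf\Pi^0_2$ subspace. If $\mathsf{ACA}_0$ fails, the frame defined by $\vdash$ has one element and is the frame of the empty space. So that version is provable in $\mathsf{RCA}_0$, by cases on whether $\mathsf{ACA}_0$ holds.
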